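\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Zudilin's difference equation for Catalan's constant]
{A short proof of Zudilin's theorem\\
on a difference equation for Catalan's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ap\'ery-like difference equation, Catalan's constant,
matrix product, binomial sum}

\begin{abstract}
Using a product of positive $2\times2$ matrices, we write Zudilin's
rational approximations to Catalan's constant as weighted means of two
consecutive partial sums of its defining series. Their convergence is
then immediate, and an expansion in binomial coefficients bounds their
denominators. This proves Zudilin's theorem, with the sharper
denominators that he observed numerically. The proof is self-contained
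and can be checked by hand. It uses no creative telescoping,
hypergeometric transformations or asymptotic estimates.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery \cite{Ap}, \cite{Po} obtained $\zeta(2)$ as the limit of the
quotient of two solutions of the difference equation
\[
(n+1)^2u_{n+1}-(11n^2+11n+3)u_n-n^2u_{n-1}=0,
\]
both of which have much smaller denominators than the equation suggests.
Building on joint work with Rivoal \cite{RZ}, Zudilin \cite{Zu1} found a
counterpart for Catalan's constant
\[
G=\lim_{m\to\infty}S_m,
\qquad
S_m:=\sum_{l=0}^{m-1}\frac{(-1)^l}{(2l+1)^2}\quad(S_0=0).
\]
His equation reads, for $n\ge1$,
\begin{equation}\label{rec}
(2n+1)^2(2n+2)^2p(n)u_{n+1}-q(n)u_n-(2n-1)^2(2n)^2p(n+1)u_{n-1}=0,
\end{equation}
with
\begin{align*}
p(n)&=20n^2-8n+1=(2n)^2+(4n-1)^2,\\
q(n)&=3520n^6+5632n^5+2064n^4-384n^3-156n^2+16n+7.
\end{align*}
Let $u_n$ and $v_n$ be the solutions determined by
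\begin{equation}\label{init}
u_0=1,\quad u_1=\frac74,\qquad v_0=0,\quad v_1=\frac{13}8,
\end{equation}
and put $D_n=\operatorname{lcm}(1,\dots,n)$, with $D_0=D_{-1}=1$.

\begin{theorem}\label{main}
Apart from $v_0=0$, the numbers $u_n$ and $v_n$ are positive rationals.
They satisfy
\begin{equation}\label{incl}
2^{4n}u_n\in\Z,\qquad 2^{4n}D_{2n-1}^2v_n\in\Z\qquad(n\ge0),
\end{equation}
and $v_n/u_n\to G$ as $n\to\infty$.
\end{theorem}

This contains the main result of \cite{Zu1}, Theorem~1 there, in which
the multipliers are $2^{4n+3}D_n$ and $2^{4n+3}D_{2n-1}^3$. The
inclusions \eqref{incl} appear in \cite[Section~4]{Zu1} as a numerical
observation.

The proof in \cite{Zu1} starts from a very-well-poised series. It
obtains \eqref{rec} from a computer-generated telescoping certificate,
the denominators from partial fractions with triple poles, and the limit
from a ${}_6F_5$-transformation and an estimate of a double integral.
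The inclusions \eqref{incl} were proved up to a factor $2^{o(n)}$ in
\cite{Zu2}, and up to a bounded power of~$2$ by Rivoal \cite{Ri}, who
linked the series to Pad\'e approximants of Pr\'evost's type \cite{Pr}.
Krattenthaler and Rivoal \cite{KR} gave a more direct proof of Rivoal's
result by means of Andrews's multiple-series transformation.
Nesterenko \cite{Ne} simplified the Diophantine theory of such
approximations by working directly with a ${}_3F_2$-series and its Euler
integral. As reported in \cite{Zu2}, Zeilberger \cite{Ze} derived the
recursion automatically by Ap\'ery's acceleration of convergence.

Our proof is closest to \cite{Ze} and \cite{Ri}, and the objects in it
are known. The array of Section~2 is Ap\'ery's array for $\zeta(2)$ with
one index shifted by $\frac12$; see Cohen's account
\cite[Section~4.2]{Co}. Up to normalization, the matrix \eqref{M} belongs
to the conservative matrix field for $\zeta(2)$ in
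\cite[Appendix~D.3]{El}, where it is also noted that a shift leads
to~$G$. The binomial sum for $u_n$ in Section~3 is Rivoal's (see also
\cite[Lemma~3]{KR}). Sums of the shape \eqref{closed}, and the way
denominators are read off from them, go back to \cite{Ap}, \cite{Pr},
\cite{Ri}.

What we add is a short route through this material. We define the array
by a single equation, \eqref{def} below, and check in a few lines that
its neighbouring columns are propagated by positive matrices of
determinant~$1$. The difference equation, the limit and the denominators
all follow from these two descriptions. No linear form in $1$ and $G$
has to be constructed, identified or estimated.

\section{Difference equation from a product of matrices}

Fix real numbers $a,b$ and put
\[
s_m=a+bS_m,\qquad c_m=\frac{(-1)^mb}8\qquad(m\ge0).
\]
For a sequence $y=(y_n)_{n\ge0}$ write
\[
(Ly)_n=(n+1)^2(y_{n+1}-y_n)-n^2(y_n-y_{n-1}),
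\]
the last term being omitted when $n=0$. Let $\delta_0=1$ and
$\delta_n=0$ for $n\ge1$. For each $m\ge0$ the conditions
\begin{equation}\label{def}
y_0=s_m,\qquad
(Ly)_n=\bigl(m^2-\tfrac14\bigr)y_n+c_m\delta_n\quad(n\ge0)
\end{equation}
determine a unique sequence, which we denote by $y_n=w_{n,m}$.

For $n\ge1$ consider the matrix
\begin{equation}\label{M}
M_n(x)=\frac1{2n^2}
\begin{pmatrix}n^2+(n+x)^2&x^2\\ x^2&n^2+(n-x)^2\end{pmatrix}.
\end{equation}
Its determinant is $1$, because $(2n^2+x^2)^2-(2nx)^2-x^4=4n^4$. Hence
\[
M_n(x)^{-1}=\frac1{2n^2}
\begin{pmatrix}n^2+(n-x)^2&-x^2\\ -x^2&n^2+(n+x)^2\end{pmatrix}.
\]

\begin{lemma}\label{step}
For all $m,n\ge1$,
\[
\begin{pmatrix}w_{n,m}\\ w_{n,m-1}\end{pmatrix}
=M_n\bigl(m-\tfrac12\bigr)
\begin{pmatrix}w_{n-1,m}\\ w_{n-1,m-1}\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Put $x=m-\frac12$ and define $y_n,z_n$ for $n\ge0$ by
\[
\begin{pmatrix}y_n\\ z_n\end{pmatrix}
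=M_n(x)\cdots M_1(x)\begin{pmatrix}s_m\\ s_{m-1}\end{pmatrix}.
\]
We must show that $y_n=w_{n,m}$ and $z_n=w_{n,m-1}$. The first rows of
$M_{n+1}(x)$ and of $M_n(x)^{-1}$ give
\begin{align*}
(n+1)^2(y_{n+1}-y_n)&=(n+1)xy_n+\tfrac12x^2(z_n+y_n)&&(n\ge0),\\
n^2(y_n-y_{n-1})&=nxy_n+\tfrac12x^2(z_n-y_n)&&(n\ge1).
\end{align*}
Subtracting, or using the first line alone when $n=0$, we find
\[
(Ly)_n=x(x+1)y_n+\tfrac12x^2(z_0-y_0)\delta_n.
\]
Interchanging the two coordinates turns $M_n(x)$ into $M_n(-x)$, so
\[
(Lz)_n=x(x-1)z_n+\tfrac12x^2(y_0-z_0)\delta_n.
\]
Now $x(x+1)=m^2-\frac14$, $x(x-1)=(m-1)^2-\frac14$, and
\[
\tfrac12x^2(y_0-z_0)=\tfrac18(2m-1)^2\,b\,(S_m-S_{m-1})=c_{m-1}=-c_m.
\]
Thus $y$ and $z$ satisfy \eqref{def} for $m$ and $m-1$, respectively.
\end{proof}

\begin{lemma}\label{diag}
For all $n\ge0$ we have $w_{n,n}=au_n+bv_n$.
\end{lemma}

\begin{proof}
Write $w_n=w_{n,n}$ and, for $n\ge1$, $t_n=w_{n-1,n}$. By \eqref{def},
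\[
w_0=a,\qquad w_1=\tfrac74(a+b)-\tfrac18b=\tfrac74a+\tfrac{13}8b,
\]
in agreement with \eqref{init}. It remains to show that $w_n$ satisfies
\eqref{rec}.

In Lemma~\ref{step}, take the first row for $m=n$, and the second row of
the inverted relation for $m=n+1$. For $n\ge1$ this gives
\begin{align}
p(n)t_n&=8n^2w_n-(2n-1)^2w_{n-1},\label{A}\\
(2n+1)^2t_{n+1}+8n^2t_n&=p(-n)w_n.\label{B}
\end{align}
Multiply \eqref{B} by $\frac12p(n)p(n+1)$ and eliminate $t_n$ and
$t_{n+1}$ by \eqref{A}:
\begin{multline*}
(2n+1)^2(2n+2)^2p(n)w_{n+1}-(2n-1)^2(2n)^2p(n+1)w_{n-1}\\
=\tfrac12\Bigl[\bigl(p(n)p(-n)-64n^4\bigr)p(n+1)+(2n+1)^4p(n)\Bigr]w_n.
\end{multline*}
Since $p(n)p(-n)-64n^4=336n^4-24n^2+1$ and $p(n+1)=20n^2+32n+13$, the
two summands in the square brackets are
\begin{gather*}
6720n^6+10752n^5+3888n^4-768n^3-292n^2+32n+13,\\
320n^6+512n^5+240n^4-20n^2+1.
\end{gather*}
Their sum is $2q(n)$.
\end{proof}

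For $n\ge1$, let $(\alpha_n,\beta_n)$ be the first row of
$M_n(x)\cdots M_1(x)$ at $x=n-\frac12$. Every factor has positive
rational entries, so $\alpha_n$ and $\beta_n$ are positive rationals.
Lemmas~\ref{step} and~\ref{diag}, with $(a,b)=(1,0)$ and $(0,1)$, give
\begin{equation}\label{mean}
u_n=\alpha_n+\beta_n,\qquad v_n=\alpha_nS_n+\beta_nS_{n-1}.
\end{equation}
As $S_n>0$ and $S_{n-1}\ge0$, both $u_n$ and $v_n$ are positive
rationals. Moreover, $v_n/u_n$ lies between $S_{n-1}$ and $S_n$, and
therefore tends to~$G$. This proves all of Theorem~\ref{main} except
the inclusions \eqref{incl}.

\section{Connection with binomial sums}

To bound the denominators we solve \eqref{def} in the basis of binomial
coefficients. For $0\le i\le j$ put
\[
P_{ij}(x)=\binom{x+j}{j-i}\binom{x-i}{j-i}.
\]

\begin{lemma}\label{sum}
For $m,n\ge0$ and $x=m-\frac12$,
\begin{equation}\label{closed}
w_{n,m}=\sum_{j=0}^n\binom nj f_j,
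\qquad
f_j=s_mP_{0j}(x)
+c_m\sum_{i=1}^j\frac{(-1)^{i-1}P_{ij}(x)}{i^2\binom ji^2}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $L$ annihilates constants. For $j\ge1$, Pascal's rule and
the identities $n\binom{n-1}{j-1}=(n-j+1)\binom n{j-1}=j\binom nj$ show
that $L$ sends the sequence $n\mapsto\binom nj$ to
\[
\bigl((n+1)^2-n(n-j+1)\bigr)\binom n{j-1}
=j(j+1)\binom nj+j^2\binom n{j-1}.
\]
Also $\delta_n=\sum_j(-1)^j\binom nj$ and
$m^2-\frac14-j(j-1)=(x+j)(x-j+1)$. Comparing the coefficients of
$\binom n{j-1}$, we see that a sum $\sum_j\binom njf_j$ satisfies
\eqref{def} provided that
\[
f_0=s_m,\qquad
j^2f_j=(x+j)(x-j+1)f_{j-1}+(-1)^{j-1}c_m\quad(j\ge1).
\]
The solution of this first-order recursion is the $f_j$ of
\eqref{closed}, because
\[
\prod_{l=i+1}^j\frac{(x+l)(x-l+1)}{l^2}
=\frac{P_{ij}(x)}{\binom ji^2}\qquad(0\le i\le j).\qedhere
\]
\end{proof}

We use two classical facts. First, $4^k\binom{h-1/2}k\in\Z$ for all
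$h\in\Z$ and $k\ge0$, since this number is the coefficient of $t^k$ in
\[
(1+4t)^{h-1/2}=(1+4t)^h\sum_{l\ge0}\binom{2l}l(-t)^l\in\Z[[t]].
\]
Consequently
\begin{equation}\label{two}
2^{4(j-i)}P_{ij}(x)\in\Z\qquad\text{for } x\in\Z+\tfrac12.
\end{equation}
Secondly, for $1\le i\le j\le n$,
\begin{equation}\label{lcm}
\frac{D_n}{i\binom ji}
=D_n\int_0^1t^{i-1}(1-t)^{j-i}\,\mathrm dt
=\sum_{l=0}^{j-i}(-1)^l\binom{j-i}l\frac{D_n}{i+l}\in\Z.
\end{equation}

The inclusions \eqref{incl} are trivial for $n=0$, so let $n\ge1$ and
$x=n-\frac12$. By Lemmas~\ref{diag} and~\ref{sum},
\begin{gather*}
u_n=\sum_{j=0}^n\binom njP_{0j}(x),\\
v_n-S_nu_n=\frac{(-1)^n}8\sum_{1\le i\le j\le n}\binom nj
\frac{(-1)^{i-1}P_{ij}(x)}{i^2\binom ji^2}.
\end{gather*}
The first formula and \eqref{two} give $2^{4n}u_n\in\Z$. In the second
we have $j-i\le n-1$, so $2^{4n}P_{ij}(x)/8\in\Z$, and \eqref{lcm} gives
\[
2^{4n}D_n^2(v_n-S_nu_n)\in\Z.
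\]
Finally, $D_{2n-1}^2S_n\in\Z$ and $D_n$ divides $D_{2n-1}$. Hence
$2^{4n}D_{2n-1}^2v_n\in\Z$, and Theorem~\ref{main} is proved.\qed

\section{Concluding remarks}

Formula \eqref{mean} serves only to identify the limit. A much better
error bound comes from \eqref{rec} itself. Since $p(n)$ and $q(n)$ are
positive, each quotient $v_{n+1}/u_{n+1}$ with $n\ge1$ is a weighted mean
of the two preceding ones, so $G$ lies between any two consecutive
quotients. Induction with \eqref{rec} and \eqref{init} gives
\[
u_nv_{n+1}-u_{n+1}v_n=\frac{(-1)^np(n+1)}{2(2n+1)^2(2n+2)^2},
\]
and therefore
\[
\Bigl|G-\frac{v_n}{u_n}\Bigr|
\le\frac{p(n+1)}{2(2n+1)^2(2n+2)^2\,u_nu_{n+1}}.
\]

The continued fraction of \cite[Theorem~2]{Zu1} has the convergents
$v_n/u_n$, so it too follows from Section~2. The double integral for
$u_nG-v_n$ in \cite[Theorem~3]{Zu1} is a separate statement, which we
neither use nor reprove.

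\end{document}
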